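\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ua}{\mathcal{U}_{\mathrm{ag}}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\newcommand{\vw}{\vec w}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Random agitation can simulate programmed movement,\\ but not quickly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nubot model of self-assembly has two kinds of rigid-body motion: movement rules, which a program applies at a chosen place and time, and agitation, which shakes every monomer at random. Chen, Doty, Holden, Thachuk, Woods and Yang asked whether agitation can simulate movement with constant scale and constant slowdown, and whether the nubot model and its agitation-only restriction are intrinsically universal. We show that both models are intrinsically universal, in the usual self-assembly sense that places no bound on time. Moreover, a single rule set with no movement rule simulates every nubot system, including systems that fall apart and rejoin, provided that the positions it displays may be off by one cell. For connected systems our simulations preserve all transition probabilities and have polynomial slowdown. We then show that neither the one-cell error nor a polynomial slowdown can be avoided. There is a two-rule program that runs in $O(\log n)$ expected time, while every agitation program that simulates it at constant scale needs expected time $\Omega(n)$. So the answer to the first question is no.
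\end{abstract}

\section{Introduction}

A molecular motor pushes its load when and where its chemistry tells it to. Thermal noise and fluid flow push everything, all the time, and cost the engineer nothing. How much of the work of a motor can be left to noise, if a molecular program makes and breaks bonds at the right moments?

The nubot model of Woods, Chen, Goodfriend, Dabby, Winfree and Yin~\cite{nubots} makes this question precise. Monomers on a triangular grid change state, bond, appear and disappear by asynchronous local rules. They also move in two ways. A \emph{movement rule} shifts a monomer relative to a neighbor, along with everything that it pushes or pulls, unless the shift is blocked. An \emph{agitation} shifts a random monomer in a random direction, again along with everything that it pushes or pulls. The \emph{agitation nubot model} has local rules and agitation, but no movement rules.

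Movement rules build lines in logarithmic time, build large classes of shapes in polylogarithmic time~\cite{nubots}, and decide every language in NC in polylogarithmic time~\cite{parallel}. Chen, Doty, Holden, Thachuk, Woods and Yang~\cite{agitation} showed that agitation recovers some of this speed. It builds an $n\times n$ square in expected time $O(\log^2 n)$, and a length $n$ line in expected time $O(n^{1/3}\log n)$. They asked for a general comparison, in three questions.
\begin{enumerate}
\item Can every nubot program be simulated by an agitation program, with a constant scale-up in space and a constant slowdown?
\item Is the nubot model intrinsically universal? That is, does one rule set simulate every nubot system, at a scale that depends only on the simulated rules?
\item Is the agitation nubot model intrinsically universal?
\end{enumerate}
Versions of the first two questions appear in~\cite{parallel}, and the second is also in the survey~\cite{survey}.

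Simulation is a standard way to compare models of self-assembly. The abstract tile assembly model is intrinsically universal~\cite{iusa}, noncooperative tiles cannot simulate it~\cite{coop}, and the two-handed model is not intrinsically universal~\cite{twoham}. The closest result to ours is that of Gomez et al.~\cite{ta}, who prove that seeded Tile Automata, whose tiles change state, are intrinsically universal. In their model nothing moves. In the nubot model one transition can change a configuration everywhere, and a simulator cannot stop its own pieces from drifting and colliding.

\subsection{Results and future work}

Section~\ref{sec:sim} adapts the tile assembly notion of simulation to nubots. A simulator at \emph{scale} $m$ displays the simulated configuration in $m\times m$ blocks, each of which is decoded locally. It must make only legal transitions, and it must be able to make every legal transition. It has \emph{slack} $0$ if the display is always exact, and slack $d$ if displayed monomers may be up to $d$ cells out of place.

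Our first main result answers the second and third questions.

\begin{theorem}\label{thm:iu}
There are finite rule sets $\U$, with one movement rule, and $\Ua$, with none, such that the following holds for every nubot system $\N$ with $r$ rules and $s$ states. From suitable initial configurations, at scale $m=O(\sqrt{(r+1)\log(s+1)})$:
\begin{enumerate}
\item[(a)] $\U$ simulates $\N$ with slack $0$.
\item[(b)] $\Ua$ simulates $\N$ with slack $1$, and with slack $0$ if $\N$ has no movement rules.
\item[(c)] If every configuration that $\N$ can reach is connected and has at most $n$ monomers, then both simulators reproduce the transition probabilities of $\N$ exactly, up to translation, and have slowdown $(mn)^{O(1)}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:iu}. Parts (a) and (b) assume nothing about $\N$. It may use flexible bonds, delete monomers, and split into pieces that drift and later interact.

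Our second main result answers the first question, and shows that the slack and the slowdown of $\Ua$ are both unavoidable.

\begin{theorem}\label{thm:lower}
There are nubot systems $\Sn$, all using the same two rules, such that $\Sn$ has $O(n)$ monomers, uses $O(n)\times4$ space, and assembles its target in $O(\log n)$ expected time. For all sufficiently large $n$:
\begin{enumerate}
\item[(a)] No agitation system simulates $\Sn$ with slack $0$, at any scale.
\item[(b)] If an agitation system with $r$ rules simulates $\Sn$ at scale $m$ with slack at most $n$, then its slowdown, and its expected time to reach the target, are both $\Omega(n/(m^2r))$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:lower}. The simulator may start from any configuration and use any amount of space, and the bound holds whatever rates are given to agitation. Section~\ref{sec:err} extends it to a class of simulators that are allowed to err.

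The reason for the separation is that a movement rule can take an irreversible step and, in the same instant, block its competitors far away. Agitation acts far away but is reversible, and local rules are irreversible but commute with each other at a distance. Commutation arguments are classical in distributed computing~\cite{herlihy}, and Gomez et al.~\cite{ta} use one to bound numbers of states. Here commutation bounds a rate. In Theorem~\ref{thm:iu}, the sliding and locking part descends from the synchronization rows of~\cite{nubots,agitation}. Preparing a second copy of the data and switching to it in one step is the shadow-copy idea from databases~\cite{lorie}.

Several questions remain. We do not know the exact exponent of the slowdown for simulating movement by agitation, nor whether either model can simulate \emph{itself} universally with constant slowdown. We give no time bound for disconnected systems. Finally, Theorem~\ref{thm:lower} is about reproducing dynamics. It does not rule out a fast agitation program that reaches the same final configuration by a different route.

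\section{The nubot model}\label{sec:model}

We follow~\cite{nubots,agitation}. Sites are points of $\Z^2$. The six \emph{directions} are $\pm\vx,\pm\vy,\pm\vw$, where $\vx=(1,0)$, $\vy=(0,1)$ and $\vw=(-1,1)$. Two sites are \emph{neighbors} if they differ by a direction, and \emph{edge-adjacent} if they differ by $\pm\vx$ or $\pm\vy$. Distances are in the maximum norm, and $N_k(Z)$ is the set of sites within distance $k$ of $Z$.

A \emph{configuration} is a finite set of monomers on distinct sites. Each monomer has a state, and each neighboring pair has a rigid, flexible or null bond. The \emph{content} of a site is the state of its monomer, or $\s{empty}$, together with its six bond types. A configuration is \emph{connected} if its occupied sites are nonempty and connected under the neighbor relation.

A set $M$ of monomers is \emph{free} in direction $\vec v$ if translating $M$ by $\vec v$ causes no collision, preserves the relative position of every rigidly bonded pair, and leaves every flexibly bonded pair neighbors. Each of these conditions says, for certain pairs $(a,b)$, that $a\in M$ implies $b\in M$. Hence every monomer $a$ lies in a smallest free set, its \emph{agitation set}. \emph{Agitating} $a$ in direction $\vec v$ translates that set by $\vec v$.

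A \emph{rule} $(s_1,s_2,b,\vec u)\to(s_1',s_2',b',\vec u')$ applies to sites $p$ and $p+\vec u$ that have states $s_1,s_2$, not both $\s{empty}$, and bond $b$. If $\vec u'=\vec u$ the rule is \emph{local}. It rewrites the two states and the bond, and so may create or delete monomers. A deleted monomer loses its bonds.

In a \emph{movement rule} all four states are nonempty and $\vec u'$ is a neighbor of $\vec u$. One of the two monomers is chosen as the \emph{arm} and the other as the \emph{base}. Let $\vec v$ be the displacement of the arm that turns $\vec u$ into $\vec u'$. Compute the arm's agitation set in direction $\vec v$, ignoring the bond between arm and base. If this set contains the base, the rule is \emph{blocked}. Otherwise the set is translated by $\vec v$, and the states and bond are rewritten.

A \emph{system} is a rule set together with an initial configuration. It evolves as a continuous-time Markov chain in which every agitation and every rule application has rate $1$. We give each choice of arm rate $1/2$; other conventions change only constants. We write $C\vdash C'$ for one transition and $C\vdash^*C'$ for zero or more. An \emph{agitation system} is a system with no movement rules.

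\begin{lemma}\label{lem:free}
If $M$ is free in direction $\vec v$, then some sequence of agitations translates $M$ by $\vec v$, moving each monomer of $M$ once and nothing else. In particular, every agitation can be undone by agitations.
\end{lemma}
\begin{proof}
Agitate any $a\in M$. Its agitation set $M_1$ is contained in $M$. Translating $M\setminus M_1$ next gives the same configuration as translating all of $M$ at the start, so $M\setminus M_1$ is now free. Apply induction. For the last claim, a set that has just moved by $\vec v$ is free in direction $-\vec v$.
\end{proof}

\subsection{Simulation}\label{sec:sim}

Fix a constant $c$. Theorem~\ref{thm:iu} holds with $c=110$. Theorem~\ref{thm:lower} holds for every $c$, with constants that depend on $c$.

At scale $m$, \emph{block} $z\in\Z^2$ is the set $mz+\{0,\dots,m-1\}^2$. Its \emph{window} is the union of the blocks indexed by $N_c(z)$. A \emph{representation function} maps the pattern in a window to the content of one site, and maps the empty pattern to $\s{empty}$. Applying it to every window of a configuration $X$ gives the \emph{picture} of $X$.

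\begin{definition}\label{def:sim}
A system with initial configuration $X_0$ \emph{simulates} a system $\N$ with initial configuration $C_0$, at scale $m$ and with slack $d$, if there are a representation function and a map $\rho$ from configurations of the simulator to configurations of $\N$ such that $\rho(X_0)=C_0$ and every reachable $X$ satisfies the following.
\begin{itemize}
\item[(S1)] If $X\vdash Y$ then $\rho(X)\vdash^*\rho(Y)$.
\item[(S2)] If $\rho(X)\vdash C'$, then there is a trajectory from $X$ along which $\rho$ keeps the value $\rho(X)$ until it takes the value $C'$.
\item[(S3)] If $d=0$, the picture of $X$ is $\rho(X)$. In general, some state-preserving bijection between the monomers of the picture and those of $\rho(X)$ moves no monomer by more than $d$.
\item[(S4)] Every monomer of $X$ lies in the window of a nonempty site of the picture, or is part of a piece of \emph{debris}. Debris is a bonded component that keeps diameter at most $cm$, never bonds to another component, and vanishes after a bounded number of its own rule applications.
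\end{itemize}
The simulation has \emph{slowdown} $k$ if, for every translation-invariant set of configurations, the expected time for $\rho$ to enter the set is at most $k$ times the expected time for $\N$ to enter it.
\end{definition}

Conditions (S1), (S2) and (S4) correspond to ``follows'', ``models'' and ``bounded fuzz'' in tile assembly. Condition (S2) is of the strong, non-committal kind~\cite{iusa,ta}: the simulator may never secretly exclude a transition. We make two adaptations. We decode windows instead of single blocks, because agitation moves the simulator across block boundaries. We allow debris, because the block that represents a lone monomer cannot be deleted in the single step in which that monomer disappears.

\subsection{Example: a seesaw}

We now define $\Sn$. Its \emph{chain} is a path of monomers that starts at $(0,0)$ and consists of $3n$ \emph{teeth}, each made of the six steps
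\[
\vw,\ \vx,\ \vx,\ -\vw,\ \vx,\ \vx .
\]
One further step $-\vy$ leads to the \emph{foot}, at $(12n,-1)$. A second path runs from $(0,0)$ down to $(0,-2)$ and then along row $-2$ to $(12n+2,-2)$. Two \emph{stops}, at $(12n-1,-1)$ and $(12n+2,-1)$, are attached to the monomers below them. These paths and attachments are rigid bonds, and there are no other bonds.

In each of the first $n$ teeth, the monomer reached by the step $\vw$ has state $A$. In each of the last $n$ teeth, the monomer reached by the step $-\vw$ has state $B$. The foot has a state of its own, and all other monomers have state $0$. The rules are
\[
(0,A,\s{rigid},\vw)\to(0,A^*,\s{rigid},\vy),\qquad
(0,B,\s{rigid},-\vw)\to(0,B^*,\s{rigid},-\vy).
\]
The first lengthens the chain by one, and the second shortens it by one. Let $f$ and $g$ be the numbers of monomers in states $A^*$ and $B^*$.

\begin{lemma}\label{lem:seesaw}
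In $\Sn$, the pair $(f,g)$ runs through $(0,0),(1,0),(1,1),(2,1),\dots,(n,n)$. The foot is next to the left stop when $f=g$, and next to the right stop when $f=g+1$. Every $A^*$ is at distance at least $4n$ from every $B^*$ and from the foot. The expected time to reach $f+g=n$ is at most $2$, and the expected time to reach $(n,n)$ is $O(\log n)$.
\end{lemma}
\begin{proof}
The rigid bonds always form a spanning tree, so agitation only translates the whole configuration. Whichever rules have fired, the chain visits the sites of row $0$ from left to right, and likewise those of row $1$. So it never meets itself.

Ignoring one bond splits the tree into two rigid pieces. A rule is therefore blocked exactly when it would make the foot collide with a stop. The foot is at $(12n+f-g,-1)$ relative to the start of the chain. Hence only the first rule can fire when $f=g$, and only the second when $f=g+1$. In both cases there are $n-g$ applications, which gives the time bounds. The middle $n$ teeth never change, and give the distance bound.
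\end{proof}

The configuration with $f=g=n$ is unique up to translation. It is the target of $\Sn$.

\section{Atomic updates via agitation}\label{sec:atomic}

This section gives the subroutine on which both simulators rest. It changes what an arbitrarily large rigid object represents, everywhere, in one transition.

\head{Squares and bodies.}
Fix $\N$, and take $m=\Theta(\sqrt{(r+1)\log(s+1)})$ large enough for the following layout. A \emph{square} is an $m\times m$ array of monomers with local coordinates $\{0,\dots,m-1\}^2$. Those in row $4$ and in columns $4$ and $5$ have the state $\s{blank}$. The others carry layout marks that identify the borders and the special sites named below.

The region $\{8,\dots,m-2\}^2$ of a square stores the rule table of $\N$, scratch space, four \emph{link bits}, and three registers $\s{old}$, $\s{mid}$ and $\s{new}$. Each register holds the content of one site of $\N$. The monomer at $(0,0)$ carries a mark called the \emph{anchor}. The \emph{cell} of a square is the index of the block that contains its anchor.

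A \emph{body} is an edge-connected set of squares placed side by side, with exactly one monomer marked as its \emph{head}. Between operations, all edge-adjacent monomers of a body are rigidly bonded, and the link bits record which sides of a square adjoin another square of the same body. Bodies drift, so their squares need not coincide with blocks. However, the cells of a body always form a translate of its arrangement of squares. We refer to squares by their cells.

Every rule of the simulator acts on a head and one neighboring site. The head has a finite control. It can rewrite its monomer, change a bond, create or delete a neighbor, and pass to a neighboring monomer of its body, whether or not the two are bonded. It flips a fair coin by having two applicable rules. Sweeps through a square are guided by the layout marks, so the rules do not depend on $m$.

\begin{lemma}\label{lem:compute}
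Suppose that a rigid body has $k$ squares, and that its link bits describe a connected spanning subgraph of its edge-adjacency graph. Then, using a fixed set of rules and with polynomial overhead, its head can run any fixed algorithm that reads the shape and stored data of the body, uses space $O(km^2)$, and writes its output into the squares.
\end{lemma}
\begin{proof}
A depth-first search along the links, with $O(1)$ marks per square, records a spanning tree. The scratch areas, taken in preorder, form a Turing machine tape of length $\Theta(km^2)$. The head passes from one area to the next, or to the previous one, by walking along the tree. To find the relative position of two squares, it advances a marker along the tree from one to the other and counts the steps in each direction, using $O(\log k)$ bits.
\end{proof}

In particular the head can \emph{weld} its body: it computes which of its squares are edge-adjacent, sets their link bits, and bonds their common sides. It learns adjacency by computation and never by touch, since a monomer that it touches might belong to another body.

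\head{The shuttle.}
Choose a spanning tree of the squares of a body, depending only on its shape. Let $T$ consist of the cross
\[
\{(i,4):2\le i\le6\}\cup\{(4,j):2\le j\le6\}
\]
in every square, together with the straight segment between the points $(4,4)$ of any two squares joined in the tree. Call $K=T\cup(T+\vx)$ the \emph{channel}. The monomers on $T$ form the \emph{shuttle}, and the monomers outside $K$ form the \emph{frame}. See Figure~\ref{fig:shuttle}.

\begin{figure}[t]
\begin{verbatim}
      7   . . . . # _ . . . . .        . . . . _ # . . . . .
      6   . . . . # _ . . . . .        . . . . _ # . . . . .
      5   . . . . # _ H . . . .        . . . . _ # H . . . .
      4   . . # # # # P # # # #        . . _ # # # # P # # #
      3   . . . . # _ . . . . .        . . . . _ # . . . . .
      2   . . . . # _ . . . . .        . . . . _ # . . . . .
      1   . . . . . . . . . . .        . . . . . . . . . . .
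      0   . . . . . . . . . . .        . . . . . . . . . . .
          0 1 2 3 4 5 6 7 8 9          0 1 2 3 4 5 6 7 8 9
\end{verbatim}
\caption{The lower left corner of a square with tree edges to the north and east, drawn on a square grid. Dots are frame monomers, \texttt{\#} marks the shuttle, and underscores are vacancies. The head is at \texttt{H}, and the pin joins it to the shuttle monomer \texttt{P}. Left: the shuttle at home. Right: the shuttle displaced.}
\label{fig:shuttle}
\end{figure}

\begin{lemma}\label{lem:shuttle}
Delete the monomers on $K\setminus T$, and cut the bonds between shuttle and frame.
\begin{enumerate}
\item[(a)] The shuttle and the frame are each connected by rigid bonds.
\item[(b)] Relative to the frame, the shuttle can only be \emph{at home}, on $T$, or \emph{displaced}, on $T+\vx$. No monomer of another body can enter $K$.
\item[(c)] In every square, site $(4,5)$ is vacant exactly when the shuttle is displaced, and site $(5,5)$ is vacant exactly when it is at home.
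\end{enumerate}
\end{lemma}
\begin{proof}
(a) The shuttle is connected because the tree is. Row $4$ and columns $4,5$ cut each square into four rectangles of frame monomers. On a side with no tree edge, the channel stops short of the border, and the remaining frame monomers of that row or those columns join the two rectangles on that side. On a side with a tree edge, both rectangles are bonded to the facing rectangles of the next square. A walk around the tree therefore visits all the rectangles without leaving the frame.

(b) Every neighbor of a site of $K$ is in $K$ or is occupied by the frame. A transition changes a relative position by at most one step, and creates monomers only next to existing ones. So the shuttle cannot leave $K$, and nothing else can enter it. Comparing bounding boxes shows that $T+\vec t\subseteq K$ only for $\vec t\in\{0,\vx\}$.

(c) We have $(4,5)\in T$ and $(3,5),(5,5)\notin T$.
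\end{proof}

Sites $(3,4),\dots,(6,4)$ are occupied in both positions. So whenever the shuttle is bonded to the frame, the head can cross the vertical channel there and travel throughout the body.

Part (b) also implies that two squares never overlap. If they did, a corner monomer of one would lie on a site of the other. Hence \emph{distinct squares have distinct cells}.

\head{The representation function.}
One monomer of a body, at site $(6,5)$ of some square, may carry a \emph{flag}. A block with no anchor is read as $\s{empty}$. A block with an anchor at $p$ is read from a register of that square:
\begin{itemize}
\item from $\s{new}$, if there is a flag at $p+(6,5)+m\vec e$ for some $\vec e\in\{-2,\dots,2\}^2$;
\item otherwise from $\s{mid}$, if site $p+(4,5)$ is vacant;
\item otherwise from $\s{old}$.
\end{itemize}
The part of the picture read from the squares of a body is what that body \emph{shows}.

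\head{The update.}
Let the registers $\s{old},\s{mid},\s{new}$ of a body hold configurations $D,D^\circ,D'$. Suppose that $q$ is a cell such that $N_2(q)$ is contained in the body, and $D^\circ$ and $D'$ agree outside $N_2(q)$. The update has three stages.

\emph{Carve.} The head deletes the monomers on $K\setminus T$. It cuts every bond between shuttle and frame except the \emph{pin}, which joins $(6,5)$ to $(6,4)$ in square $q$. It then moves to $(6,5)$ in that square.

\emph{Gate.} Here the two simulators differ. In $\U$ the head enters state $\s{gate}$, and two rules compete:
\begin{align*}
(\s{gate},\s{blank},\s{rigid},-\vy)&\to(\s{commit},\s{blank},\s{rigid},-\vw),\\
(\s{gate},\s{blank},\s{rigid},-\vy)&\to(\s{abort},\s{blank},\s{rigid},-\vy).
\end{align*}
The first is the only movement rule of $\U$, and it displaces the shuttle. It is never blocked: the shuttle touches only the frame, and $T+\vx$ contains no frame monomer. If the frame is chosen as the arm, it may push other bodies.

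In $\Ua$ the head cuts the pin as it enters state $\s{gate}$. Agitation now moves the shuttle back and forth, and the rules are
\begin{align*}
(\s{gate},\s{blank},\s{null},-\vx)&\to(\s{commit},\s{blank},\s{rigid},-\vx),\\
(\s{gate},\s{empty},\s{null},-\vx)&\to(\s{abort},\s{blank},\s{rigid},-\vx).
\end{align*}
By Lemma~\ref{lem:shuttle}(c), the first rule applies when the shuttle is displaced, and bonds it there. The second applies when it is at home, and jams it there by filling $(5,5)$; the head then restores the pin. In both simulators the state $\s{commit}$ includes the flag, which stays when the head leaves.

\emph{Restore.} After a commit, the head copies $\s{new}$ to $\s{mid}$ in all squares, then copies $\s{new}$ to $\s{old}$ in all squares, and then removes the flag. After either outcome, it fills the vacancies and restores the original pattern of bonds.

\begin{lemma}[Atomic update]\label{lem:atomic}
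The body shows $D$ before the gate, and after an abort. At the gate it shows $D$ or $D^\circ$, according as the shuttle is at home or displaced. From a commit onwards it shows $D'$. The flag does not affect what other bodies show.

If no other body is present, the gate takes $O(1)$ expected time. It commits with a probability that is at least $1/3$ and does not depend on $q$ or on the registers.
\end{lemma}
\begin{proof}
The flag is seen only by squares that are aligned with square $q$ and have cells in $N_2(q)$. These cells all belong to the body, so no other body sees it.

Before the gate, and after an abort, there is no flag and every site $(4,5)$ is occupied. At the gate, Lemma~\ref{lem:shuttle}(c) applies. Just after a commit, the body shows $D'$ on $N_2(q)$ and $D^\circ=D'$ elsewhere. The first copying pass changes only registers in $N_2(q)$, where $\s{mid}$ is not being read. During the second pass, $\s{old}$ is not being read anywhere. After that all three registers agree.

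In $\U$ the commit probability is $1/2$. In $\Ua$ exactly one gate rule is applicable at each moment, so the gate lasts for expected time $1$. Let $\lambda$ be the number of monomers of the carved body. The shuttle becomes displaced when a shuttle monomer is agitated by $\vx$, or a frame monomer by $-\vx$, and it returns under the opposite agitations. Both rates are $\lambda$. So the commit probabilities $p_0$ from home and $p_1$ from the displaced position satisfy
\[
(\lambda+1)p_0=\lambda p_1,\qquad(\lambda+1)p_1=1+\lambda p_0 .
\]
Hence $p_0=\lambda/(2\lambda+1)\ge1/3$, and $\lambda$ depends only on the shape of the body.
\end{proof}

\section{Simulating arbitrary nubot systems}\label{sec:iu}

In this section we prove Theorem~\ref{thm:iu}.

\begin{proof}
{\bf Overview of construction.}
Each body shows a part of the simulated configuration, and pads it with squares that show empty sites. The padding keeps the monomers shown by different bodies apart. Because of this, any drifting or pushing among bodies appears in the picture as legal agitation. Bodies that meet can merge. All other transitions of $\N$ are computed inside one body and carried out by an atomic update. A body splits when the monomers that it shows have moved apart.

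Let $L$ be the set of cells at which the $\s{old}$ registers of a body are nonempty. A body is \emph{at rest} if it is between the rounds described below. A body at rest has no vacancies, is welded, and satisfies
\begin{equation}\label{eq:rest}
L\neq\emptyset,\qquad N_1(L)\ \subseteq\ \text{cells of the body}\ \subseteq\ N_3(L).
\end{equation}
Let $Z$ be the set of occupied sites of $C_0$. The initial configuration $X_0$ has one body at rest for each edge-connected component of $N_1(Z)$. Its squares coincide with blocks, and their $\s{old}$ registers hold $C_0$.

\head{Construction details.}
A body at rest flips a coin to choose between a docking round and a stepping round.

\emph{Docking.} The head chooses a random square, and a random side of it that does not adjoin its own body; if there is no such side, the round ends. It walks to the \emph{port} of that side, which is $(m-1,0)$ for east, $(0,m-1)$ for north, and $(0,0)$ for west and south. There it enters a docking state that names the side. It gives up and returns to rest at rate $1$.

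If a head docking east has a head docking west as its $\vx$-neighbor, one rule bonds the two monomers rigidly and erases one head. The same holds for north, south and $\vy$. The positions of the ports guarantee that the two squares are exactly side by side. The surviving head sets their link bits and welds the merged body, which again satisfies~\eqref{eq:rest}.

\emph{Stepping.} This round has four phases.

1.\ \emph{Grow.} While some cell of $N_3(L)$ is missing, the head picks a missing cell that is edge-adjacent to one of its squares. From each monomer on the common side it grows a rigid line of $m$ monomers outwards, measuring the length against the existing square. If the next site is ever found occupied, it retracts all these lines and returns to rest. Otherwise it bonds the lines together, copies the layout and the rule table, sets the registers to $\s{empty}$, writes the anchor last, and welds.

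2.\ \emph{Choose.} Let $D$ be the configuration in the $\s{old}$ registers. The head picks, uniformly at random, a square together with either a direction or a rule of $\N$. For a movement rule it also flips a coin to pick the arm. It repeats this until the choice describes an agitation or rule application that is possible in $D$, at that cell. Thus each transition $D\vdash D'$ is chosen with probability proportional to its rate. Agitation sets are computed by repeated sweeps with one mark per square, so Lemma~\ref{lem:compute} applies.

3.\ \emph{Update.} The head writes $D'$ into $\s{new}$ and an intermediate configuration $D^\circ$ into $\s{mid}$, and picks a cell $q$, as follows.
\begin{itemize}
\item For an agitation, $D^\circ=D'$, and $q$ is any cell of $L$.
\item For a local rule, $D^\circ=D$, and $q$ is the cell of a monomer that the rule reads.
\item For a movement rule, $D^\circ$ is $D$ with the translation carried out, but with all states and bond types unchanged. Here $q$ is the cell of the base.
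\end{itemize}
In each case $q\in L$, the monomers of $D^\circ$ and $D'$ lie in $N_1(L)$, and $D^\circ$ and $D'$ agree outside $N_2(q)$. The head runs the atomic update. After an abort it returns to rest.

4.\ \emph{Trim.} After a commit, let $L'$ be the set of occupied cells of $D'$. The squares in $N_1(L')$ are \emph{kept}. If there are none, the head deletes the whole body, one leaf of a spanning tree at a time, removing the last two monomers with one rule.

Otherwise, a breadth-first search from the kept squares gives every other square a parent. This divides the body into edge-connected \emph{parts}, one for each edge-connected component of $N_1(L')$. While there are several parts, the head picks one whose removal leaves the rest connected, and cuts the bonds and links between that part and the rest. The rule that cuts the last bond leaves a head on each side, and both heads continue. A body with only one part deletes its unkept squares, children before parents, and comes to rest. To delete a square, the head erases its anchor and links, and then retracts it line by line towards its parent.

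\head{Correctness.}
Let $\rho(X)$ be the picture of $X$, with one exception. In $\Ua$, a body that is at the gate, having chosen a movement rule, contributes $D$ to $\rho(X)$ even if it shows $D^\circ$. The two differ by moving monomers distance at most $1$. This gives (S3), with the slack claimed in (a) and (b).

At all times a body contains $N_1(z)$ for every monomer $z$ that it shows or contributes to $\rho$. This follows from~\eqref{eq:rest}, from the fact that the body contains $N_3(L)$ during an update, and from the choice of the kept squares. Since distinct squares have distinct cells, we obtain:
\begin{quote}
$(*)$ Monomers of $\rho(X)$ that come from different bodies are at distance at least $3$.
\end{quote}
So monomers from different bodies are not bonded, do not push each other, and do not occupy a site that another body's transition reads or fills. The transitions of $\rho(X)$ are therefore exactly the transitions of the configurations contributed by the individual bodies.

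\emph{Proof of (S1).} Growing, choosing, docking and trimming do not change the picture. By Lemma~\ref{lem:atomic}, neither do carving, aborting and restoring. A commit either performs the chosen transition $D\vdash D'$ or, for an agitation that is already showing, changes nothing.

It remains to consider the physical motion in a transition of the simulator. This motion translates some bodies, frames and shuttles by one direction $\vec v=(v_1,v_2)$, and it has two effects.

First, some shuttles that are waiting at a gate of $\Ua$ may change position relative to their frames. This changes $\rho$ only where the chosen transition is an agitation. There it exchanges $D$ and $D'$, and by Lemma~\ref{lem:free} both directions of this exchange are sequences of agitations.

Second, all the cells of each body shift by a common vector in $\{0,v_1\}\times\{0,v_2\}$. Carry out these shifts in $\rho$ after the other changes, one body and one coordinate at a time. Each monomer moves distance at most $1$ in total, so by $(*)$ no collision occurs. Each shift therefore translates a free set, and by Lemma~\ref{lem:free} it is a sequence of agitations. This proves (S1).

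\emph{Proof of (S2).} Let $\rho(X)\vdash C'$. We build a trajectory in three stages.

First we bring all bodies to rest. Away from the gate, a head always has an applicable rule, and suitable coin outcomes lead it to rest, to the gate, or to the end of its body's deletion. A docking head gives up. At the gate we abort if the shuttle is at home. If it is displaced and the chosen transition is an agitation, we commit. If it is displaced and the chosen transition is a rule, we agitate the shuttle home and abort. None of this changes $\rho$.

Next we align the bodies. The \emph{offset} of a body is the position of its anchors modulo $m$. The bodies with nonzero first offset together form a set that is free in direction $-\vx$. Indeed, bodies at rest are unions of full squares, so a body can push another in that direction only if their first offsets are equal. We translate this set by Lemma~\ref{lem:free}, which changes no cell, and repeat until all first offsets are $0$. We do the same with $-\vy$. Now every square coincides with a block.

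Finally, take the body that contributes the monomers involved in the transition to $C'$, and start a stepping round. Its growth can be obstructed only by a square of another body that lies side by side with one of its own. In that case we dock the two bodies and start again. The number of bodies decreases each time, so growth eventually succeeds. The head now chooses the required transition. We displace the shuttle, without moving the frame, and commit. The first change in $\rho$ along this trajectory produces $C'$.

\emph{Proof of (S4).} From rest until a commit, all complete and partial squares lie in $N_3(L)$. A commit deletes at most two monomers of $D$, and these are neighbors. If nothing remains, the body has diameter at most $8m$ and is debris.

Otherwise, a square within distance $3$ of the old cell of a surviving monomer is at most $6$ edge steps, inside the body, from that cell, which is kept. There are at most $2\cdot49$ other squares. So the breadth-first search places every square within $104$ steps of a kept square of its own part. This gives (S4), and proves (a) and (b).

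\head{Probabilities and expected time.}
Suppose that all reachable configurations of $\N$ are connected and have at most $n$ monomers. Then $N_1(L)$ is always edge-connected. So there is always exactly one body, it has at most $49n$ squares, and its growth is never obstructed.

By Lemma~\ref{lem:atomic}, the probability of committing does not depend on the chosen transition. Hence the configurations shown after successive commits have, up to translation, the same distribution as the successive configurations of $\N$.

A constant fraction of rounds commit. Each round takes expected time $(mn)^{O(1)}$, by Lemma~\ref{lem:compute} and because each trial in phase 2 succeeds with probability $\Omega(1/(r+1))$. The total transition rate of $\N$ is at most $(6+r)n$. So if $\N$ enters a set of configurations in expected time $t$, it does so after at most $(6+r)nt$ transitions in expectation. As $r=O(m^2)$, the simulator needs expected time at most $(mn)^{O(1)}t$. This proves (c).
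\end{proof}

\section{The limits of agitation}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}, using the seesaw $\Sn$ of Lemma~\ref{lem:seesaw}.

\begin{proof}
Let $n>c+2$, and suppose that an agitation system with $r$ rules simulates $\Sn$ at scale $m$ with slack $d\le n$. For reachable $X$, let $f(X)$ and $g(X)$ count the states $A^*$ and $B^*$ in the picture of $X$. By (S3) these are also the counts in $\rho(X)$. By (S1) and Lemma~\ref{lem:seesaw}, neither count ever decreases, and
\begin{equation}\label{eq:balance}
0\le f(X)-g(X)\le1 .
\end{equation}

\head{Only local rules make progress.}
Every agitation can be undone, by Lemma~\ref{lem:free}, and the counts never decrease. So no agitation changes $f$ or $g$.

A local rule applied at site $p$ changes contents only within distance $2$ of $p$. It therefore changes the picture only on a set of diameter at most $2c+4$. In the picture, every $A^*$ is at distance at least $4n-2d>2c+4$ from every $B^*$. So no transition increases both counts.

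Call a rule application \emph{productive} if it changes $(f,g)$. By~\eqref{eq:balance}, a productive application adds exactly $1$ to $f$ if $f=g$, and adds exactly $1$ to $g$ otherwise.

\head{Slack $0$ is impossible.}
Let $d=0$. By (S2) there is a transition $X\vdash Y$ that takes $(f,g)$ from $(0,0)$ to $(1,0)$. The two pictures differ only within distance $2c+4$ of the new $A^*$. The foot in the picture of $Y$ is at distance at least $4n$ from that $A^*$, so it has the same neighbors in both pictures. But by Lemma~\ref{lem:seesaw}, the foot is next to the left stop in $\rho(X)$ and next to the right stop in $\rho(Y)$. This contradiction proves (a).

\head{Expected time analysis.}
Call two rule applications \emph{near} if their sites are within distance $(2c+1)m+4$. An application is determined by its rule and its site, so at most $\kappa=O(m^2r)$ applications are near a given one.

If two applications are not near, then no window is changed by both, and neither changes a site that the other reads. So either can be performed after the other, and their effects on $(f,g)$ add.

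Suppose that two productive applications are available in a reachable configuration and are not near. Both add $1$ to the same count. Performing both gives a reachable configuration with $f-g=2$ or $f-g=-1$, contrary to~\eqref{eq:balance}. Hence every reachable configuration has at most $\kappa$ productive applications.

So $f+g$ increases by one at a time, at rate at most $\kappa$, and each increase takes expected time at least $1/\kappa$. The simulator needs expected time at least $n/\kappa$ to reach $f+g=n$, and at least $2n/\kappa$ to reach the target. By Lemma~\ref{lem:seesaw}, $\Sn$ reaches $f+g=n$ in expected time at most $2$. This proves (b).
\end{proof}

\subsection{Simulators that may err}\label{sec:err}

The proof above excludes a bad trajectory however unlikely it is. One might hope to gain speed by tolerating errors, and relying on rapid agitation to disable competing rules before they fire. We show that this does not help at constant scale, as long as agitation alone does not alter the displayed counts. This condition holds automatically when $A^*$ and $B^*$ are recorded by monomers in designated states.

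\begin{proposition}
Consider an agitation system with $r$ rules that never has more than $M$ monomers. Let $f$ and $g$ count the states $A^*$ and $B^*$ in its picture at scale $m$, and suppose that no agitation changes them. Suppose that, with probability at least $\varepsilon$, the pair $(f,g)$ runs through exactly the sequence $(0,0),(1,0),(1,1),\dots,(n,n)$ by time $t$. Then
\[
t\ \ge\ \frac{\varepsilon n}{2\theta},\qquad\text{where}\quad
\theta=\kappa+\frac{(6+r)M\ln(2/\varepsilon)}{n}
\]
and $\kappa=O(m^2r)$ is as above. In particular, $t=\Omega(n)$ if $m$, $r$ and $\varepsilon$ are constants and $M=O(n)$.
\end{proposition}
\begin{proof}
Stop the process if $(f,g)$ leaves the sequence or completes it. A rule application \emph{advances} if it takes $(f,g)$ to the next value. Call an advance \emph{hasty} if more than $\theta$ advancing applications were available when it occurred.

After a hasty advance, at least $\theta-\kappa$ of those applications remain available, since they are not near the one that fired. Each would repeat the same increment and so leave the sequence. The total transition rate is at most $(6+r)M$. So, unless the sequence is complete, the very next transition leaves it with probability at least
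\[
\frac{\theta-\kappa}{(6+r)M}=\frac{\ln(2/\varepsilon)}{n}.
\]
The probability of surviving $n$ such hasty advances is therefore at most $\varepsilon/2$.

Other advances occur at rate at most $\theta$. By Markov's inequality, the probability that $n$ of them occur by time $t$ is at most $\theta t/n$. Among the first $2n-1$ advances of a successful run, $n$ are hasty or $n$ are not. Hence $\varepsilon\le\varepsilon/2+\theta t/n$.
\end{proof}

\end{document}
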